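\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\prf}[1]{\medskip\noindent\textit{Proof of #1}\par\smallskip}
\newcommand{\fin}{\hfill$\square$}

\title{Dual divergence estimators and tests:\\ uniform robustness and optimality results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toma and Broniatowski studied dual $\phi$-divergence estimators and tests under
contamination at one fixed point. We treat arbitrary contamination. We find the exact
worst-case asymptotic level and power of their tests, and hence a necessary and
sufficient condition for robustness; a bounded influence function is not sufficient.
For a class of divergences with bounded conjugate we prove a Berry--Esseen bound which
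is uniform in the contamination and needs no smoothness of the model, and we construct
a dual divergence test with the best worst-case asymptotic power among all tests. The
same class contains a minimum dual divergence estimator which is asymptotically
efficient, remains so with $o(\sqrt n)$ arbitrary outliers, and satisfies the total
variation oracle inequality with constant $3$.
\end{abstract}

\section{Introduction}

The dual representation of $\phi$-divergences, due to Liese and Vajda \cite{LV} and to
Broniatowski and Keziou \cite{BK06,BK09}, yields estimators and tests that need no
smoothing of the data. Toma and Broniatowski \cite{TB} computed their influence
functions and gave conditions for B-robustness in scale and location models. They also
proposed a test based on the estimated divergence, and evaluated its level and power
when a mass $\varepsilon/\sqrt n$ is put at a point $x$ which stays fixed as
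$n\to\infty$ (\cite{TB}, Propositions 8 and 9). Later studies, among them Toma and
Leoni-Aubin \cite{TL}, Broniatowski and Vajda \cite{BV} and Al Mohamad \cite{AM}, also
assess robustness through influence functions or simulations. The minimum dual
divergence estimator has the influence function of the maximum likelihood estimator
(MLE), and it has generally been regarded as not robust \cite{TB,Br,AM}.

Guarantees that are uniform in the contamination are known for other procedures. Huber
\cite{Hu} introduced the clipped likelihood ratio test, and Huber-Carol \cite{HC} and
Rieder \cite{Ri} found the best asymptotic power over shrinking neighborhoods. The
estimator of Yatracos \cite{Ya,DL} satisfies an oracle inequality in total variation.
The $\rho$-estimators of Baraud, Birg\'e and Sart \cite{BBS,BB} satisfy one in Hellinger
distance and agree with the MLE in regular cases. Their idea of using a bounded function
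of the likelihood ratio is basic to what follows. Gao et al.\ \cite{GLYZ} and Wang and
Tan \cite{WT} obtained robust estimators in Gaussian models from the dual representation,
with neural or spline discriminators. Shen et al.\ \cite{SCZ} studied the efficiency of
such estimators. Minsker \cite{Mi} built a min-max estimator which is consistent under
contamination and efficient on clean data.

Our main results concern the tests. We replace the fixed point $x$ by an arbitrary
distribution, which may change with $n$, and compute the limits of the worst level and
the worst power (Propositions \ref{pasy} and \ref{plevel}). They depend on a constant
which can be infinite although the influence function is bounded. This happens for the
normal scale tests simulated in \cite{TB}, whose worst-case asymptotic level is $1$. We
then give divergences for which the test is robust in every model of finite
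Vapnik--Chervonenkis (VC) dimension, with an error bound for each sample size
(Proposition \ref{pBE}). One such test attains the bound of Huber-Carol and Rieder
(Proposition \ref{popt}).

The same divergences improve the estimators. We obtain a dual divergence estimator whose
bias is linear in the fraction of outliers in every one-parameter exponential family
(Proposition \ref{pD}). We also show that a single minimum dual divergence estimator has
the total variation guarantee of Yatracos' estimator, up to a term arbitrarily close in
order to $n^{-1/2}$, together with the asymptotic expansion of the MLE. The expansion
persists under any prescribed number $o(\sqrt n)$ of outliers (Propositions \ref{pMD}
and \ref{peff}).

Section 2 introduces the estimators and the divergences. Section 3 treats the estimators
and Section 4 the tests. Section 5 returns to the scale and location models of
\cite{TB}, and Section 6 discusses the tuning parameter. The proofs are in Section 7.

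\section{Dual divergence estimators}

\subsection{Definitions}

Let $\{P_\theta:\theta\in\Theta\}$ be a model with everywhere positive densities
$p_\theta$ with respect to a measure $\lambda$. We write $Pf=\int f\,dP$ and
$P_0=P_{\theta_0}$, and $P_n$ is the empirical measure of $X_1,\dots,X_n$, $n\ge2$. Let
$\varphi:(0,\infty)\to[0,\infty)$ be convex and continuously differentiable, with
$\varphi(1)=0$, and let $\phi(\alpha,\theta)=P_\theta\varphi(p_\alpha/p_\theta)$. Put
\[
\psi(t)=t\varphi'(t)-\varphi(t),\qquad \psi_{\alpha,\theta}=\psi(p_\alpha/p_\theta),\qquad
m(\theta,\alpha)=P_\alpha\varphi'(p_\alpha/p_\theta)-\psi_{\alpha,\theta}.
\]
The function $\psi$ is the convex conjugate of $\varphi$ evaluated at $\varphi'$. It is
continuous and nondecreasing, with $\psi(1)=0$ and $d\psi(t)=t\,d\varphi'(t)$. Let
$B=\psi(\infty)-\psi(0)$. We suppose that the integral in $m$ is finite for the
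parameters under consideration. This is automatic if $B<\infty$, since then
$|t\varphi'(t)|\le B(1+t)$. The divergence estimator is
\[
\widehat\phi_n(\alpha)=\sup_{\theta\in\Theta}P_nm(\theta,\alpha).
\]
A dual $\phi$-divergence estimator (D$\phi$E) $\widehat\theta_n(\alpha)$ is any point
attaining this supremum within $n^{-2}$. A minimum dual $\phi$-divergence estimator
(MD$\phi$E) $\widehat\alpha_n$ is any point minimizing $\widehat\phi_n$ within $n^{-2}$.
As usual, we assume that suprema over the parameters can be computed on countable
subsets.

Define
\begin{equation}\label{R}
R(t,t')=\varphi(t)-\varphi(t')-\varphi'(t')(t-t')=\int_{t'}^{t}\Big(\frac tz-1\Big)d\psi(z)\ge0
\end{equation}
and $D_\alpha(\theta)=P_0R(p_\alpha/p_{\theta_0},p_\alpha/p_\theta)$. Then
$D_\alpha(\theta_0)=0$ and $P_0m(\theta,\alpha)=\phi(\alpha,\theta_0)-D_\alpha(\theta)$.
Therefore, whenever the terms are finite,
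\begin{equation}\label{basic}
P_nm(\theta,\alpha)=\phi(\alpha,\theta_0)-D_\alpha(\theta)-(P_n-P_0)\psi_{\alpha,\theta}.
\end{equation}

Each result will state which of the following conditions it uses.

\medskip
(B) $0<B<\infty$ and $u\mapsto\psi(e^u)$ is Lipschitz with constant $1$.

(V) The sets $\{(x,t):t<p_\alpha(x)/p_\theta(x)\}$, $\alpha,\theta\in\Theta$, have VC
dimension at most $V$, where $1\le V<\infty$.

(D) $\theta_0$ is interior to $\Theta\subset\mathbb R^d$, and the model is
differentiable in quadratic mean at $\theta_0$, with score $s$ and information matrix
$I=P_0ss^t$.
\medskip

The value $1$ in (B) only fixes the scale of $\varphi$. Condition (V) holds with $V=d+1$
in a $d$-parameter exponential family. It holds with $V=6$ in the Cauchy and logistic
location models, where the functions $1/p_\theta$ span a space of dimension $3$.

We write $\TV(P,Q)=\sup_A|P(A)-Q(A)|$ and $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The
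letter $C$ denotes universal constants, while $K$ and $c_0$ denote positive constants
which do not depend on $n$. All may change from line to line. For $0<\delta<1$ put
\[
\zeta=\frac{V\log n+\log(1/\delta)}{n},\qquad \xi=\sqrt{\frac{V+\log(1/\delta)}{n}}.
\]

\subsection{Some comments on the choice of the divergence}\label{comments}

A divergence with $B=\infty$ cannot be robust in all models. Take
$P_\theta=\mathcal N(\theta,1)$ with $\Theta=\{0,1\}$ and $\theta_0=0$. For some constants
$A_0,A_1$,
\[
\widehat\phi_n(1)=\Big(A_1-\frac1n\sum_i\psi(e^{X_i-1/2})\Big)_+,\qquad
\widehat\phi_n(0)=\Big(A_0-\frac1n\sum_i\psi(e^{1/2-X_i})\Big)_+ .
\]
Fix all the observations except $X_n$. If $\psi(\infty)=\infty$, then
$\widehat\phi_n(1)=0$ for large $X_n$. If $\psi(0)=-\infty$, then
$\widehat\phi_n(1)\to\infty$ as $X_n\to-\infty$, and
$\widehat\phi_n(0)-\widehat\phi_n(1)\to\infty$ as $X_n\to\infty$. In both cases one
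observation can ruin the estimate of $\phi(1,0)$, and can make the wrong value $1$ an
MD$\phi$E. Conversely, Propositions \ref{pMD}(a) and \ref{pasy}(a) will show that
$B<\infty$ suffices under (V).

The Cressie--Read divergences used in \cite{TB} have $\psi(t)=(t^\gamma-1)/\gamma$, or
$\psi(t)=\log t$ for $\gamma=0$. Thus $B=\infty$ for all of them. We use two other
choices, which both satisfy (B).

\emph{Le Cam's divergence} has $\varphi(t)=(t-1)^2/(2(t+1))$. Here
$t\psi'(t)=4t^2/(1+t)^3$ and $B=2$.

The \emph{clipped divergence} with limits $l_-<0<l_+$ has $\varphi(t)=t-1-\log t$ on
$[e^{l_-},e^{l_+}]$, continued by its tangents outside this interval. Here
\begin{equation}\label{clip}
\psi(t)=\max\{l_-,\min\{\log t,l_+\}\},\qquad \varphi'(t)=1-e^{-\psi(t)},\qquad B=l_+-l_- ,
\end{equation}
so that $\psi_{\alpha,\theta}$ is Huber's clipped log-likelihood ratio \cite{Hu}.

\section{Robustness of the estimators}

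We call $X_1,\dots,X_n$ an \emph{$\eta$-corrupted sample from $Q$} if it differs in at
most $\eta n$ places from an i.i.d.\ sample $Y_1,\dots,Y_n$ with law $Q$. The places and
the new values may depend on the $Y_i$. The events in Propositions \ref{pD} and
\ref{pMD} depend on the $Y_i$ only, so the bounds hold for all corruptions at once.

\subsection{Dual divergence estimators}

Fix $\alpha$ and put $f_\theta=\psi_{\alpha,\theta_0}-\psi_{\alpha,\theta}$.

\begin{proposition}\label{pD}
Assume {\rm(B)} and {\rm(V)}, and let the data be an $\eta$-corrupted sample from $P_0$.
With probability at least $1-\delta$, the estimator
$\widehat\theta=\widehat\theta_n(\alpha)$ satisfies
\[
D_\alpha(\widehat\theta)\le4\eta\|f_{\widehat\theta}\|_\infty+C(2+B)\zeta .
\]
In particular, let $p_\theta=\exp(\theta T-A(\theta))$ be a one-parameter exponential
family with $T$ nondegenerate, let $\theta_0$ be interior to $\Theta$, and let
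$\alpha\ne\theta_0$. For Le Cam's divergence, on the same event,
\[
\min\{|\widehat\theta-\theta_0|,1\}\le K(\eta+\sqrt\zeta),
\]
where $K$ depends only on the family, $\alpha$ and $\theta_0$.
\end{proposition}

This covers the normal mean, for which no Cressie--Read D$\phi$E is B-robust \cite{TB}.
It also covers the normal scale, with no need to know on which side of $\theta_0$ the
value $\alpha$ lies.

\subsection{Minimum dual divergence estimators}

\begin{proposition}\label{pMD}
Assume {\rm(V)}. Let the data be an $\eta$-corrupted sample from an arbitrary law $Q$,
and fix any $\theta_0\in\Theta$. Each of the following holds with probability at least
$1-\delta$.

{\rm(a)} If $B<\infty$, then
$\phi(\widehat\alpha_n,\theta_0)\le2B\{\TV(Q,P_0)+\eta+C\xi\}+n^{-2}$.

{\rm(b)} Under {\rm(B)},
$\phi(\widehat\alpha_n,\theta_0)\le4B\eta+C(2+B)\{h^2(Q,P_0)+\zeta\}$.

{\rm(c)} For the clipped divergence with limits $\pm\tau$, where $n^{-1/2}\le\tau\le1$,
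\[
\TV(P_{\widehat\alpha_n},Q)\le3\inf_{\theta\in\Theta}\TV(P_\theta,Q)+2\eta+\frac\tau2+C\xi .
\]
\end{proposition}

Le Cam's divergence is at least $h^2/2$, so (b) gives an inequality of the kind known
for $\rho$-estimators \cite{BBS,BB}. Such an inequality allows a total variation error
of order $\sqrt\eta$, and (c) reduces this to $2\eta$. The constant $3$ is that of
Yatracos' estimator \cite{DL}. In general it cannot be lowered for estimators with
values in the model \cite{BKM}. In a location model, (c) keeps $\widehat\alpha_n$ bounded
for large $n$ when $Q=P_0$ and $2\eta+\tau/2<1$. Thus the asymptotic breakdown point is
$1/2$ if $\tau\to0$.

Theorem 6 of \cite{Br} (numbered as in the arXiv version) asserts that the MD$\phi$E
equals the MLE in full exponential families, for a class of divergences which contains
Le Cam's. Part (a) with $\eta=1/n$ shows that this fails for some samples from the normal
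location model, since one outlier moves the sample mean arbitrarily far. The argument in
\cite{Br} verifies a local maximum in $\theta$, which need not be global.

The robustness in (c) costs no asymptotic efficiency. Consider the condition

\medskip
(E) $I$ is nonsingular; $\inf_{|\theta-\theta_0|\ge r}\TV(P_\theta,P_0)>0$ for all $r>0$;
and $|\log p_\theta-\log p_{\theta'}|\le L|\theta-\theta'|$ for $\theta,\theta'$ in a ball
around $\theta_0$, where $L$ is a function with $P_0L^2<\infty$.

\begin{proposition}\label{peff}
Assume {\rm(V)}, {\rm(D)} and {\rm(E)}. Use the clipped divergence with limits
$\pm\tau_n$, where $\tau_n\le1$ and $\sqrt n\,\tau_n\to\infty$. Let the data be a
$(k_n/n)$-corrupted sample from $P_0$, with $k_n\tau_n\to0$, and put
$Z_n=n^{-1/2}\sum_is(Y_i)$. Then
\[
\sqrt n(\widehat\alpha_n-\theta_0)=I^{-1}Z_n+o_P(1),\qquad
2n\widehat\phi_n(\theta_0)=Z_n^tI^{-1}Z_n+o_P(1).
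\]
\end{proposition}

By contiguity, the $\chi^2_d$ test based on $2n\widehat\phi_n(\theta_0)$ has the
asymptotic level and local power of the score test computed on the clean data, in spite
of the $k_n$ outliers.

\section{Robust tests based on divergence estimators}

\subsection{Asymptotic results for arbitrary contamination}

Fix $\alpha\ne\theta_0$ and a general $\varphi$. Write $D=D_\alpha$,
$\phi_0=\phi(\alpha,\theta_0)$ and $g_\theta=P_0\psi_{\alpha,\theta}-\psi_{\alpha,\theta}$.
By (\ref{basic}),
\begin{equation}\label{rep}
\widehat\phi_n(\alpha)-\phi_0=\sup_\theta\{P_ng_\theta-D(\theta)\}.
\end{equation}
The function $\IF:=g_{\theta_0}$ is the influence function of $\widehat\phi_n(\alpha)$
(\cite{TB}, Proposition 2). We suppose that $\sigma^2:=P_0\IF^2>0$. The test statistic of
\cite{TB} is
\[
S_n=\sqrt n\,(\widehat\phi_n(\alpha)-\phi_0)/\sigma .
\]
Let $\varepsilon>0$ and $\theta_n=\theta_0+\Delta/\sqrt n$. For any probability measure
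$H$, let $\mathbb P_{n,\Delta,H}$ be the law of $n$ independent observations from
\[
\Big(1-\frac\varepsilon{\sqrt n}\Big)P_{\theta_n}+\frac\varepsilon{\sqrt n}H .
\]
Consider the conditions

\medskip
(C.1) The class $\{g_\theta:\theta\in\Theta\}$ is $P_0$-Donsker, and $|g_\theta|\le F$ for
an everywhere finite function $F$ with $P_0F^2<\infty$.

(C.2) For each $x$, $g_\theta(x)\to\IF(x)$ as $D(\theta)\to0$.
\medskip

Condition (C.1) follows from (V) if $B<\infty$. For bounded convex $\Theta$ it also
follows from the third-order smoothness conditions of \cite{TB}, which make $g_\theta$
Lipschitz in $\theta$ with a square integrable constant. Given (C.1), condition (C.2)
holds for instance if $\Theta$ is compact, the model is identifiable,
$\theta\mapsto p_\theta(x)$ is continuous and $\varphi$ is strictly convex (see Section 7).

The worst effects of the contamination are measured by
\[
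b^-=\inf_x\IF(x),\qquad b^+=\lim_{w\to\infty}\beta(w),\quad\text{where }
\beta(w)=\sup_{\theta,x}\{g_\theta(x)-wD(\theta)\}.
\]
The function $\beta$ is nonincreasing, and $b^-<0<\sup_x\IF(x)\le b^+\le\infty$. Put
$c=P_0(\IF\,s)$ and $\mu^\pm=(c^t\Delta+\varepsilon b^\pm)/\sigma$.

\begin{proposition}\label{pasy}
Assume {\rm(D)} and {\rm(C.1)}. Let $J$ be an interval or the complement of an interval,
and let $G(\mu)$ be the probability of $J$ under $\mathcal N(\mu,1)$.

{\rm(a)} If $b^-$ and $b^+$ are finite, then
\[
\liminf_{n}\,\inf_H\mathbb P_{n,\Delta,H}(S_n\in J)\ge\min_{[\mu^-,\mu^+]}G,\qquad
\limsup_{n}\,\sup_H\mathbb P_{n,\Delta,H}(S_n\in J)\le\max_{[\mu^-,\mu^+]}G .
\]

{\rm(b)} Assume also {\rm(C.2)}. For fixed $x$, the law of $S_n$ under
$\mathbb P_{n,\Delta,\delta_x}$ tends to
$\mathcal N((c^t\Delta+\varepsilon\IF(x))/\sigma,1)$. If $b^-$ and $b^+$ are finite, the
two limits in {\rm(a)} exist and both inequalities are equalities.

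{\rm(c)} If $b^+=\infty$, then $\sup_{X_n}S_n=\infty$ for all $n$ and all
$X_1,\dots,X_{n-1}$. Moreover there are points $x_n$ such that $S_n\to\infty$ in
probability under $\mathbb P_{n,\Delta,\delta_{x_n}}$.
\end{proposition}

\subsection{Worst-case level and power}

Let $\Phi$ be the standard normal distribution function and $q_p=\Phi^{-1}(p)$. The test
of \cite{TB} with nominal level $\alpha_0$ rejects $\theta=\theta_0$ when
$|S_n|\ge q:=q_{1-\alpha_0/2}$. Put $\pi(\mu)=\Phi(\mu-q)+\Phi(-\mu-q)$ and $\pi(\infty)=1$.

\begin{proposition}\label{plevel}
Assume {\rm(D)}, {\rm(C.1)} and {\rm(C.2)}. The worst-case asymptotic level is
\[
\lim_{n\to\infty}\,\sup_H\mathbb P_{n,0,H}(|S_n|\ge q)
=\pi\Big(\frac{\varepsilon\max\{b^+,-b^-\}}\sigma\Big).
\]
It tends to $\alpha_0$ as $\varepsilon\to0$ if and only if $b^-$ and $b^+$ are finite. In
that case the worst-case asymptotic power is
\[
\lim_{n\to\infty}\,\inf_H\mathbb P_{n,\Delta,H}(|S_n|\ge q)=\pi(\max\{\mu^-,-\mu^+,0\}).
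\]
\end{proposition}

The first assertion of Proposition \ref{pasy}(b) gives the limit $2-2\Phi(q-\mu)$ of
Propositions 8 and 9 of \cite{TB}, with $\mu=(c^t\Delta+\varepsilon\IF(x))/\sigma$. That
expression is twice the limiting probability of $\{S_n\ge q\}$. The limiting rejection
probability is $\pi(\mu)$, which differs from it when $\mu\ne0$.

\subsection{Finite sample bounds and an optimal test}

Under (B), the influence function takes its values between
\[
\bar b^-=P_0\psi_{\alpha,\theta_0}-\psi(\infty)\qquad\text{and}\qquad
\bar b^+=P_0\psi_{\alpha,\theta_0}-\psi(0).
\]

\begin{proposition}\label{pBE}
Assume {\rm(B)} and {\rm(V)}. Let the observations be i.i.d.\ with law
$(1-\eta)P_0+\eta H$, where $0\le\eta\le1/2$ and $H$ is arbitrary. For all real $z$,
\[
\Phi\Big(\frac{\sqrt n\,\eta\bar b^-}\sigma-z\Big)-e_n\le\mathbb P(S_n>z)\le
\Phi\Big(\frac{\sqrt n\,\eta\bar b^+}\sigma-z\Big)+e_n,
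\]
where
\[
e_n=C\Big\{\frac{(2+B)(V\log n+n\eta^2)}{\sigma\sqrt n}+\frac{\eta B^2}{\sigma^2}\Big\}.
\]
\end{proposition}

Neither smoothness of the model nor compactness of $\Theta$ is assumed. For
$\eta=\varepsilon/\sqrt n$, a fixed divergence and $\sigma$ bounded below, the error is
$O(V\log n/\sqrt n)$, so the dimension may grow with $n$. Since $\theta_0$ is arbitrary,
the proposition describes the law of $\widehat\phi_n(\alpha)$ at every alternative too.

We now choose $\alpha$ and the divergence for a given $\Delta$. Let $\ell=\Delta^ts$ and
suppose $0<\varepsilon<P_0\ell_+$. Define $a_-<0<a_+$, $\chi$ and $v>0$ by
\[
P_0(\ell-a_+)_+=P_0(a_--\ell)_+=\varepsilon,\qquad
\chi=\max\{a_-,\min\{\ell,a_+\}\},\qquad v^2=P_0\chi^2 .
\]

\begin{proposition}\label{popt}
Assume {\rm(V)} and {\rm(D)}. Let $t_n\to0$ with $t_n\sqrt n/\log n\to\infty$. Take
$\alpha=\theta_0-t_n\Delta$ and the clipped divergence with limits $-t_na_+$ and
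$-t_na_-$. The critical region
$\mathcal C_n=\{S_n>q_{1-\alpha_0}+\varepsilon\bar b^+/\sigma\}$ satisfies
\[
\limsup_n\,\sup_H\mathbb P_{n,0,H}(\mathcal C_n)\le\alpha_0,\qquad
\lim_n\,\inf_H\mathbb P_{n,\Delta,H}(\mathcal C_n)=\Phi(v-q_{1-\alpha_0}).
\]
For every sequence of tests with the first property, the upper limit of the worst-case
power is at most $\Phi(v-q_{1-\alpha_0})$.
\end{proposition}

The last assertion is the bound of \cite{HC,Ri}, which is also attained by the clipped
score test. We include its short proof under our conditions.

The tests of \cite{TB} usually fall short of this bound. Under the conditions of
Proposition \ref{plevel}, with $b^\pm$ finite, the test which rejects for large $S_n$ and
has worst-case level $\alpha_0$ has worst-case power
$\Phi(\{c^t\Delta-\varepsilon(b^+-b^-)\}/\sigma-q_{1-\alpha_0})$. From
\begin{equation}\label{dec}
\ell=\chi+(\ell-a_+)_+-(a_--\ell)_+
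\end{equation}
we get $c^t\Delta-\varepsilon(b^+-b^-)\le P_0(\IF\,\chi)\le\sigma v$. Equality requires
$\IF$ to be proportional to $\chi$, whose law has atoms. This is impossible when
$\varphi$ is strictly convex and $p_\alpha/p_{\theta_0}$ has a continuous law.

\section{Scale models and location models}

Consider the normal scale model $P_\theta=\mathcal N(0,\theta^2)$, $\theta>0$, with a
Cressie--Read divergence of index $\gamma<0$ and with $\alpha>\theta_0$. This is the
setting of the simulations in \cite{TB}, and $\IF$ is bounded. Fix $\theta$ with
$\alpha<\theta<\alpha\sqrt{1+1/|\gamma|}$. Then
$\int p_\theta^{1+|\gamma|}p_\alpha^{-|\gamma|}d\lambda<\infty$, and
\[
m(\theta,\alpha)(x)=\text{const}+\frac1{|\gamma|}\Big(\frac\alpha\theta\Big)^{|\gamma|}
\exp\Big\{\frac{|\gamma|x^2}2\Big(\frac1{\alpha^2}-\frac1{\theta^2}\Big)\Big\}
\longrightarrow\infty\quad\text{as }|x|\to\infty .
\]
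Since $\widehat\phi_n(\alpha)\ge P_nm(\theta,\alpha)$, one distant outlier forces
rejection. Hence
\[
\sup_x\mathbb P_{n,0,\delta_x}(|S_n|\ge q)\ge1-(1-\varepsilon/\sqrt n)^n\longrightarrow1 .
\]
The analysis in \cite{TB} does not detect this, because it keeps $x$ fixed and follows a
local maximizer near $\theta_0$.

In the Cauchy and logistic location models with $\Theta$ a compact interval,
$\psi_{\alpha,\theta}(x)$ is bounded in $(\theta,x)$ for every $\gamma$. So (C.1) and
(C.2) hold, $b^\pm$ are finite, and the Cressie--Read tests are robust uniformly in $H$.
With Le Cam's divergence or a clipped one, Proposition \ref{pBE} applies to all these
models, and to the normal location model, on the whole parameter space.

\section{The choice of the tuning parameter}

For the clipped MD$\phi$E take $\tau_n=\omega_n/\sqrt n$, with $\omega_n\to\infty$ as
slowly as desired. This choice needs no knowledge of $\eta$. Under (V), (D) and (E) the
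estimator is efficient, and on $\eta$-corrupted samples from $P_0$ its total variation
error is at most $2\eta+O_P(\omega_n/\sqrt n)$. To retain efficiency under a prescribed
number $1\le k_n=o(\sqrt n)$ of outliers, take $\tau_n=(k_n\sqrt n)^{-1/2}$.

When the score is not essentially bounded, no efficient estimator can have parameter
error $O_P(\eta+n^{-1/2})$ uniformly in the contamination. Indeed, let $dH/dP_0$ be
bounded. By Le Cam's third lemma, an estimator with the expansion of Proposition
\ref{peff} under $P_0$ has asymptotic bias $\varepsilon I^{-1}Hs/\sqrt n$ under
$\mathbb P_{n,0,H}$, and $Hs$ can be arbitrarily large. In this sense the factor
$\omega_n$ cannot be avoided.

All our results concern global optimizers. We do not study the cost of computing them.

\section{Proofs}

We use the following standard facts (\cite{VW}, Lemma 2.6.18 and Theorems 2.6.7, 2.5.2
and 2.14.1). Assume (V) and $B<\infty$. For every probability measure $Q$, $r\in\{1,2\}$
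and $0<u<1$, the class $\{\psi_{\alpha,\theta}:\alpha,\theta\in\Theta\}$ is covered by
$(C/u)^{CV}$ balls of radius $uB$ in $L_r(Q)$. The class is Donsker, and the empirical
measure $Q_n$ of an i.i.d.\ sample from $Q$ satisfies
\begin{equation}\label{VC}
E\sup_{\alpha,\theta}|(Q_n-Q)\psi_{\alpha,\theta}|\le CB\sqrt{V/n}.
\end{equation}
By the bounded differences inequality, this supremum is at most $CB\xi$ with probability
at least $1-\delta$. Note also that an $\eta$-corruption changes the empirical mean of a
function $f$ by at most $\eta(\sup f-\inf f)$.

The first lemma takes the place of Taylor expansions in $\theta$.

\begin{lemma}\label{l1}
Under {\rm(B)}, $(\psi(t)-\psi(t'))^2\le(2+B)R(t,t')$ for all $t,t'>0$. Consequently
\[
P_0(\psi_{\alpha,\theta_0}-\psi_{\alpha,\theta})^2\le(2+B)D_\alpha(\theta),\qquad
P_0\psi_{\alpha,\theta_0}^2\le(2+B)\phi(\alpha,\theta_0).
\]
\end{lemma}

\prf{Lemma \ref{l1}}
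Put $M=|\psi(t)-\psi(t')|\le B$. For all $z>0$,
\[
|t/z-1|\ge1-e^{-|\log(t/z)|}\ge1-e^{-|\psi(t)-\psi(z)|}.
\]
The change of variable $y=|\psi(t)-\psi(z)|$ in (\ref{R}) gives
\[
R(t,t')\ge\int_0^M(1-e^{-y})\,dy=M-1+e^{-M}\ge\frac{M^2}{2+M}.
\]
The last inequality is equivalent to $M-2+(2+M)e^{-M}\ge0$, and this function of $M$
vanishes at $0$ and is nondecreasing. The consequences follow by integration, since
$R(t,1)=\varphi(t)$. \fin

\medskip
The second lemma is a deviation bound of a standard type. We prove it by symmetrization
with a quadratic offset, as in \cite{LRS}.

\begin{lemma}\label{l2}
Let $\mathcal F$ be a class of functions with $|f|\le B$ which satisfies the above bound
on $L_1$ covering numbers. Let $0<\kappa\le1/B$. With probability at least $1-\delta$,
\[
|(Q_n-Q)f|\le\kappa\,Qf^2+C\zeta/\kappa\qquad\text{for all }f\in\mathcal F .
\]
\end{lemma}

\prf{Lemma \ref{l2}}
Let $0<a\le1/B$ and $U=n\sup_f\{(Q_n-Q)f-a(Q_n+Q)f^2\}$. Introduce an independent copy
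$(Y_i')$ of the sample $(Y_i)$ and independent random signs $\epsilon_i$. By Jensen's
inequality and symmetry,
\[
Ee^{aU}\le E\sup_f\exp\sum_i\Big\{a\epsilon_i(f(Y_i)-f(Y_i'))-a^2f^2(Y_i)-a^2f^2(Y_i')\Big\}.
\]
Given the $2n$ points, take a net of radius $B/n$ for $L_1$ of their empirical measure,
consisting of at most $(Cn)^{CV}$ functions bounded by $B$. Replacing $f$ by the nearest
of them changes the exponent by at most $2aB+4a^2B^2\le6$. For each function in the net,
the expectation over the signs is at most $1$, because
$\cosh(a(x-y))\le e^{a^2(x^2+y^2)}$. Hence $Ee^{aU}\le e^6(Cn)^{CV}$. By Markov's
inequality, with probability at least $1-\delta/3$,
\begin{equation}\label{off}
(Q_n-Q)f\le a(Q_n+Q)f^2+C\zeta/a\qquad\text{for all }f\in\mathcal F.
\end{equation}
The class $\{f^2/B\}$ satisfies hypotheses of the same form. For this class,
(\ref{off}) with $a=1/(2B)$ gives $Q_nf^2\le3Qf^2+CB^2\zeta$. Insert this in (\ref{off}),
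applied to $\mathcal F$ and to $-\mathcal F$ with $a=\kappa/4$. \fin

\prf{Proposition \ref{pD}}
Apply (\ref{basic}), Lemma \ref{l2} with $\kappa=1/(2(2+B))$, and Lemma \ref{l1}. With
probability at least $1-\delta$, for all $\theta$,
\[
P_nm(\theta,\alpha)-P_nm(\theta_0,\alpha)=(P_n-P_0)f_\theta-D_\alpha(\theta)
\le2\eta\|f_\theta\|_\infty-\tfrac12D_\alpha(\theta)+C(2+B)\zeta .
\]
At $\widehat\theta$ the left side is at least $-n^{-2}$. This proves the first assertion.

For the second, put $\rho(\theta)=\min\{|\theta-\theta_0|,1\}$ and
$u_\theta=\log(p_\alpha/p_\theta)=(\alpha-\theta)T-A(\alpha)+A(\theta)$. Then
\[
\frac{\partial f_\theta}{\partial\theta}=\frac{4e^{2u_\theta}}{(1+e^{u_\theta})^3}\,(T-A'(\theta)).
\]
Since $\alpha\ne\theta_0$, we have $|T-A'(\theta)|\le K(1+|u_\theta|)$ for $\theta$ near
$\theta_0$. The derivative is therefore uniformly bounded there. Together with
$|f_\theta|\le2$ this gives $\|f_\theta\|_\infty\le K\rho(\theta)$ on $\Theta$.

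By dominated convergence, $P_0f_\theta^2/(\theta-\theta_0)^2$ has a positive limit at
$\theta_0$. Suppose $P_0f_{\theta_j}^2\to0$. As $\psi$ is strictly increasing,
$(\theta_j-\theta_0)T-A(\theta_j)+A(\theta_0)\to0$ in probability. Taking the difference
of two independent copies gives $\theta_j\to\theta_0$. It follows that
$P_0f_\theta^2\ge c_0\rho(\theta)^2$ on $\Theta$. Lemma \ref{l1} and the first assertion
now give $\rho(\widehat\theta)^2\le K(\eta\rho(\widehat\theta)+\zeta)$, whence the result. \fin

\prf{Proposition \ref{pMD}}
We have $P_nm(\theta_0,\widehat\alpha_n)\le\widehat\phi_n(\widehat\alpha_n)\le
\widehat\phi_n(\theta_0)+n^{-2}$. By (\ref{basic}),
\begin{equation}\label{or}
\phi(\widehat\alpha_n,\theta_0)\le(P_n-P_0)\psi_{\widehat\alpha_n,\theta_0}
+\sup_\theta\{(P_0-P_n)\psi_{\theta_0,\theta}-D_{\theta_0}(\theta)\}+n^{-2}.
\end{equation}

(a) With probability at least $1-\delta$, we have
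$|(P_n-P_0)\psi_{\alpha,\theta}|\le B\{\eta+C\xi+\TV(Q,P_0)\}$ for all $\alpha,\theta$.
Use this in (\ref{or}), together with $D_{\theta_0}\ge0$.

(b) Let $f=\psi_{\alpha,\theta}$, so that $|f|\le B$. Put $h=h(Q,P_0)$ and
$\kappa=1/(6(2+B))$. Writing $\sqrt{dQ}=\sqrt{dP_0}+(\sqrt{dQ}-\sqrt{dP_0})$, we obtain
\[
Qf^2\le2P_0f^2+2B^2h^2,\qquad
|(Q-P_0)f|\le Bh^2+2h\sqrt{P_0f^2}\le\kappa P_0f^2+2h^2/\kappa .
\]
By Lemma \ref{l2}, with probability at least $1-\delta$, all such $f$ satisfy
\[
|(P_n-P_0)f|\le\frac{P_0f^2}{2(2+B)}+r,\qquad r=B\eta+C(2+B)(h^2+\zeta).
\]
By Lemma \ref{l1}, the first term on the right of (\ref{or}) is then at most
$\phi(\widehat\alpha_n,\theta_0)/2+r$, and the second is at most $r$.

(c) By (\ref{clip}) and $R\ge0$, we have $\varphi(t)\ge t(1-e^{-y})-y$ for $|y|\le\tau$.
Take $y(x)=\tau$ where $p_\alpha>p_{\theta_0}$, and $y(x)=-\tau$ elsewhere. Since
$\tau\le1$,
\[
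\phi(\alpha,\theta_0)\ge(P_\alpha-P_0)y-P_\alpha(e^{-y}-1+y)\ge2\tau\,\TV(P_\alpha,P_0)-\tau^2 .
\]
Part (a) with $B=2\tau$ gives
$\TV(P_{\widehat\alpha_n},P_0)\le2\TV(Q,P_0)+2\eta+\tau/2+C\xi$. Choose $\theta_0$ to
attain $\inf_\theta\TV(P_\theta,Q)$ within $\xi$, and use the triangle inequality. \fin

\prf{Proposition \ref{peff}}
Take $\theta_0=0$. Put $\Lambda_n(\theta,\alpha)=nP_nm(\theta,\alpha)$ and
$\rho(\theta)=\min\{|\theta|,\tau_n\}$. The corruption changes $\Lambda_n$ by at most
$2k_n\tau_n\to0$, uniformly. We may therefore suppose that the sample is clean and that
$\widehat\alpha_n$ minimizes $n\widehat\phi_n$ within $o(1)$. Let
$\mathbb G_n=\sqrt n(P_n-P_0)$.

\emph{Step 1: lower bounds for the deterministic terms.} There is $c_0>0$ such that
\[
P_0\big(|\log(p_\theta/p_0)|\ge c_0\min\{|\theta|,1\}\big)\ge c_0\qquad\text{for all }\theta.
\]
Otherwise $\log(p_{\theta_j}/p_0)/\min\{|\theta_j|,1\}\to0$ in probability for some
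$\theta_j\ne0$. Scheff\'e's lemma and (E) then give $\theta_j\to0$. Along a subsequence
$\theta_j/|\theta_j|$ tends to a unit vector $e$, and (D) gives $e^ts=0$ almost surely.
This contradicts the nonsingularity of $I$.

It follows that $P_0\psi_{\theta,0}^2=P_0\psi_{0,\theta}^2\ge c_0\rho(\theta)^2$. For
$\alpha$ near $0$, both $|\psi_{\alpha,\theta}-\psi_{0,\theta}|$ and $|\psi_{\alpha,0}|$
are at most $L|\alpha|$. Lemma \ref{l1}, with $B\le2$, yields
\begin{equation}\label{drift}
\phi(\alpha,0)\ge c_0\rho(\alpha)^2\ \text{ for all }\alpha,\qquad
D_\alpha(\theta)\ge c_0\rho(\theta)^2-K|\alpha|^2\ \text{ for all }\theta\text{ and all }\alpha\text{ near }0 .
\end{equation}

\emph{Step 2: the random term.} For all $r>0$,
\[
E\sup\{|\mathbb G_n\psi_{\alpha,\theta}|:\rho(\alpha)\le r,\ \rho(\theta)\le r\}\le Kr .
\]
Indeed, suppose $r$ is smaller than both $\tau_n$ and the radius of the ball in (E). Then
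the class is Lipschitz in $(\alpha,\theta)$ with envelope $2Lr$, and the bound is the
bracketing maximal inequality (\cite{vdV}, Example 19.7 and Corollary 19.35). In the
remaining case $\tau_n\le Kr$, and (\ref{VC}) applies.

We now use a peeling argument as in \cite{KP}. Put
$w=\sqrt n\max\{\rho(\alpha),\rho(\theta)\}$ and fix $\kappa>0$. Apply Markov's inequality
on the shells $2^jM<w\le2^{j+1}M$, $j\ge0$. The probability that
$\sqrt n|\mathbb G_n\psi_{\alpha,\theta}|>\kappa w^2$ for some pair with $w>M$ is at most
$4K/(\kappa M)$. On $\{w\le M\}$ the supremum of
$\sqrt n|\mathbb G_n\psi_{\alpha,\theta}|$ is $O_P(1)$. With $\kappa=c_0/2$, where $c_0$ is
the constant in (\ref{drift}), we get
\begin{equation}\label{noise}
\sqrt n|\mathbb G_n\psi_{\alpha,\theta}|\le\tfrac12c_0n\{\rho(\alpha)^2+\rho(\theta)^2\}+O_P(1)
\qquad\text{uniformly in }\alpha,\theta .
\end{equation}

\emph{Step 3: local expansion.} Let $a_n\to a$ and $u_n\to u$, and put
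$\alpha=a_n/\sqrt n$, $\theta=u_n/\sqrt n$ and $y_n=\psi_{\alpha,\theta}$. By (D),
$\sqrt n\log(p_\alpha/p_\theta)\to(a-u)^ts$ in probability. This sequence is dominated by
$KL$, and $\sqrt n\,y_n$ is obtained by clipping it at $\pm\sqrt n\,\tau_n\to\pm\infty$.
So $\sqrt n\,y_n\to(a-u)^ts$ in $L_2(P_0)$. Moreover $|y_n|\le1$, $y_n\to0$ in
probability, and $d_n:=\sqrt n(\sqrt{p_\alpha}-\sqrt{p_0})\to\frac12a^ts\sqrt{p_0}$ in
$L_2(\lambda)$. Hence
\[
n(P_\alpha-P_0)y_n=\int y_nd_n^2\,d\lambda+2\int\sqrt n\,y_n\sqrt{p_0}\,d_n\,d\lambda\longrightarrow(a-u)^tIa .
\]
Also $\sqrt n\,y_n\sqrt{p_\alpha}=\sqrt n\,y_n\sqrt{p_0}+y_nd_n\to(a-u)^ts\sqrt{p_0}$ in
$L_2(\lambda)$. As $(e^{-y}-1+y)/y^2$ is bounded on $[-1,1]$ and tends to $1/2$ at $0$,
\[
nP_\alpha(e^{-y_n}-1+y_n)\longrightarrow\tfrac12(a-u)^tI(a-u).
\]
By (\ref{clip}), $nP_0m(\theta,\alpha)$ is the difference of the left sides of the last
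two displays. It therefore tends to $\frac12a^tIa-\frac12u^tIu$.

The functions $\sqrt n\,\psi_{a/\sqrt n,u/\sqrt n}-(a-u)^ts$ tend to $0$ in $L_2(P_0)$. On
bounded sets they are Lipschitz in $a$ and in $u$ with constant $L+|s|$, for large $n$.
Their empirical process thus tends to $0$ uniformly on bounded sets (\cite{vdV}, Theorem
19.28). With $\Gamma_n(a)=\frac12a^tIa-a^tZ_n$ we conclude that, uniformly on bounded sets,
\begin{equation}\label{loc}
\Lambda_n(u/\sqrt n,a/\sqrt n)=\Gamma_n(a)-\Gamma_n(u)+o_P(1).
\end{equation}

\emph{Step 4: conclusion.} For bounded $a$, Step 3 with $u=0$ shows that
$n\phi(a/\sqrt n,0)$ is bounded. So (\ref{basic}), (\ref{drift}) and (\ref{noise}) give,
uniformly in $\theta$ and in bounded $a$,
\[
\Lambda_n(\theta,a/\sqrt n)\le O_P(1)-\tfrac12c_0\min\{n|\theta|^2,n\tau_n^2\}.
\]
Now $\Lambda_n(\alpha,\alpha)=0$ and $n\tau_n^2\to\infty$. With probability arbitrarily
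close to $1$, the supremum over $\theta$ may thus be restricted to a fixed ball for
$\sqrt n\,\theta$, which also contains $a^*=I^{-1}Z_n$. By (\ref{loc}), uniformly on
bounded sets,
\begin{equation}\label{quad}
n\widehat\phi_n(a/\sqrt n)=\tfrac12(a-a^*)^tI(a-a^*)+o_P(1).
\end{equation}
Taking $a=0$ proves the second assertion. Taking $a=a^*$ shows that
$n\widehat\phi_n(\widehat\alpha_n)=o_P(1)$. On the other hand, (\ref{drift}) and
(\ref{noise}) give
\[
n\widehat\phi_n(\widehat\alpha_n)\ge\Lambda_n(0,\widehat\alpha_n)\ge\tfrac12c_0n\rho(\widehat\alpha_n)^2-O_P(1).
\]
Thus $\sqrt n\,\widehat\alpha_n=O_P(1)$, and (\ref{quad}) at $a=\sqrt n\,\widehat\alpha_n$
proves the first assertion. \fin

\prf{Proposition \ref{pasy}}
\emph{Step 1: $g_\theta\to\IF$ in $L_2(P_0)$ as $D(\theta)\to0$.} By (\ref{R}), for every
$r>0$, $|\psi(t)-\psi(t')|$ is at most $R(t,t')/r$ plus the oscillation of $\psi$ on
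$\{z:|t/z-1|\le r\}$. For fixed $t$ this oscillation tends to $0$ with $r$. So
$D(\theta_j)\to0$ implies $\psi_{\alpha,\theta_j}\to\psi_{\alpha,\theta_0}$ in
probability. Then $g_{\theta_j}-\IF=\nu_j+o_P(1)$, where
$\nu_j=P_0(\psi_{\alpha,\theta_j}-\psi_{\alpha,\theta_0})$. The left side is centered and
dominated by $2F$. Therefore $(\nu_j)$ is bounded, each of its limit points is $0$, and
$g_{\theta_j}\to\IF$ in $L_2(P_0)$.

This also justifies the sufficient condition given for (C.2). Under that condition,
$D(\theta_j)\to0$ implies $\theta_j\to\theta_0$ by Fatou's lemma, so
$\psi_{\alpha,\theta_j}(x)\to\psi_{\alpha,\theta_0}(x)$ for every $x$, and $\nu_j\to0$.

\emph{Step 2: a uniform expansion.} Generate the sample as follows. Draw a binomial
variable $N$ with parameters $n$ and $\varepsilon/\sqrt n$. Then draw, independently, $N$
points from $H$ and $n-N$ points from $P_{\theta_n}$, with empirical measures $H_N$ and
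$P'$. Put $\eta_n=N/n$, so that $\sqrt n\,\eta_n\to\varepsilon$ in probability. We may
ignore the event $N=0$. The law of $(N,P')$ does not depend on $H$, and
\begin{equation}\label{three}
\begin{gathered}
\sup_\theta|P'g_\theta|=O_P(n^{-1/2}),\qquad
\sup_{D(\theta)\le n^{-1/4}}|P'(g_\theta-\IF)|=o_P(n^{-1/2}),\\
\sqrt n\,P'\IF\to\mathcal N(c^t\Delta,\sigma^2)\ \text{ in law}.
\end{gathered}
\end{equation}
In fact these statements hold conditionally on $N$, along any sequence of values
$N=o(n)$. For $\Delta=0$ they follow from (C.1) and Step 1. For general $\Delta$ they
follow from (D), by contiguity and Le Cam's third lemma.

By (\ref{rep}),
\begin{equation}\label{split}
\widehat\phi_n(\alpha)-\phi_0=\sup_\theta\{(1-\eta_n)P'g_\theta+M_n(\theta)\},\qquad
M_n(\theta)=\eta_nH_Ng_\theta-D(\theta).
\end{equation}
Suppose that, for some constant $K$,
\begin{equation}\label{star}
H_Ng_\theta\le K(1+D(\theta))\ \text{ for all }\theta,\qquad H_N\IF\ge-K .
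\end{equation}
If $K\eta_n<1$ and $D(\theta)>n^{-1/4}$, then
$M_n(\theta)\le K\eta_n-(1-K\eta_n)n^{-1/4}$, whereas $M_n(\theta_0)\ge-K\eta_n$. By the
first relation in (\ref{three}), with probability tending to $1$ such $\theta$ contribute
neither to the supremum in (\ref{split}) nor to $\sup_\theta M_n(\theta)$. The second
relation then gives
\begin{equation}\label{exp}
\sigma S_n=\sqrt n\,P'\IF+W_n+o_P(1),\qquad
W_n=\sqrt n\,\eta_n\sup_\theta\{H_Ng_\theta-D(\theta)/\eta_n\}.
\end{equation}
The remainder is uniform over all $H$ for which (\ref{star}) holds.

\emph{Step 3: part (a).} If $b^\pm$ are finite, (\ref{star}) holds with the same $K$ for
all $H$, and
\[
\sqrt n\,\eta_nb^-\le W_n\le\sqrt n\,\eta_n\beta(1/\eta_n).
\]
The two bounds depend only on $N$, and tend in probability to $\varepsilon b^-$ and
$\varepsilon b^+$. Given $N$, the variable $W_n$ is independent of $P'$. Condition on $N$
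and $H_N$ in (\ref{exp}). Since convergence in law to a normal distribution is uniform
over intervals, (a) follows.

\emph{Step 4: part (b).} For $H=\delta_x$, (\ref{star}) holds with $K=F(x)+1$. By (C.2)
and $|g_\theta(x)|\le F(x)$, we have $W_n\to\varepsilon\IF(x)$ in probability. This proves
the first assertion.

Since $\beta(n)\ge b^+$, we can choose $\vartheta_n$ and $x_n$ such that
\begin{equation}\label{xn}
g_{\vartheta_n}(x_n)-nD(\vartheta_n)\ge\min\{b^+,n\}-1/n .
\end{equation}
Let $b^\pm$ be finite and $H=\delta_{x_n}$. As $1/\eta_n\le n$, (\ref{xn}) and Step 3 give
$W_n\to\varepsilon b^+$. Finally, replacing $H$ by $tH+(1-t)P_{\theta_n}$, with $0<t\le1$,
amounts to replacing $\varepsilon$ by $t\varepsilon$. Thus, for every $\mu$ in a dense
subset of $[\mu^-,\mu^+]$, some sequence $H_n$ gives $S_n$ the limit law
$\mathcal N(\mu,1)$. The continuity of $G$ completes the proof.

\emph{Step 5: part (c).} Here $\beta(n)=\infty$. The first assertion follows from
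\[
n(\widehat\phi_n(\alpha)-\phi_0)\ge\sup_\theta\{g_\theta(X_n)-nD(\theta)\}-\sum_{i<n}F(X_i).
\]
For the second, take $H=\delta_{x_n}$. Then (\ref{three}), (\ref{split}) and (\ref{xn})
give $\sigma S_n\ge\sqrt n\,\eta_n(n-1)-O_P(1)$. \fin

\prf{Proposition \ref{plevel}}
The function $\pi$ is even and increasing on $[0,\infty)$. If $b^\pm$ are finite, apply
Proposition \ref{pasy}(b) with $J=\{z:|z|\ge q\}$. If $b^+=\infty$, apply Proposition
\ref{pasy}(c). If $b^-=-\infty$, Proposition \ref{pasy}(b) shows that the lower limit of
the worst level is at least $\sup_x\pi(\varepsilon\IF(x)/\sigma)=1$. \fin

\prf{Proposition \ref{pBE}}
Let the $Y_i$ be i.i.d.\ with law $P_0$, and let the $J_i$ be independent Bernoulli
variables with mean $\eta$. Put $X_i=Y_i$ if $J_i=0$, and draw $X_i$ from $H$ otherwise.
Let $\overline W^\pm$ be the average of the variables
$W_i^\pm=(1-J_i)\IF(Y_i)+J_i\bar b^\pm$. Taking $\theta=\theta_0$ in (\ref{rep}) gives
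\begin{equation}\label{low}
\widehat\phi_n(\alpha)-\phi_0\ge\overline W^- .
\end{equation}
With $f_\theta=\psi_{\alpha,\theta_0}-\psi_{\alpha,\theta}$, we have
$g_\theta=\IF+f_\theta-P_0f_\theta$ and $g_\theta\le\bar b^+-P_0f_\theta$. Hence
\[
P_ng_\theta\le\overline W^++\Big\{\frac1n\sum_i(1-J_i)f_\theta(Y_i)-(1-\eta)P_0f_\theta\Big\}-\eta P_0f_\theta .
\]
Apply Lemma \ref{l2} to the functions $(j,y)\mapsto(1-j)f_\theta(y)$, with
$\kappa=1/(2(2+B))$ and $\delta=1/n$. It bounds the term in braces by
$\kappa P_0f_\theta^2+C\zeta/\kappa$. The last term is at most
$\kappa P_0f_\theta^2+\eta^2/(4\kappa)$. By Lemma \ref{l1},
$2\kappa P_0f_\theta^2\le D(\theta)$. So, with probability at least $1-1/n$,
\begin{equation}\label{up}
\widehat\phi_n(\alpha)-\phi_0\le\overline W^++C(2+B)\Big(\frac{V\log n}n+\eta^2\Big).
\end{equation}

The variables $W_i^\pm$ lie in an interval of length $B$. They have mean $\eta\bar b^\pm$
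and variance $\sigma_\pm^2=(1-\eta)\sigma^2+\eta(1-\eta)(\bar b^\pm)^2$. Thus
$\sigma_\pm^2\ge\sigma^2/2$ and $|\sigma_\pm^2-\sigma^2|\le\eta B^2$. By the Berry--Esseen
theorem, the distribution function of $\sqrt n(\overline W^\pm-\eta\bar b^\pm)/\sigma$
differs from $\Phi$ by at most $CB/(\sigma\sqrt n)+C\eta B^2/\sigma^2$. Combine this with
(\ref{low}), (\ref{up}) and the Lipschitz continuity of $\Phi$. The exceptional
probability $1/n$ is absorbed in $e_n$, since $\sigma\le B$. \fin

\prf{Proposition \ref{popt}}
By (\ref{dec}), $P_0\chi=0$ and $P_0\chi\ell=v^2+\varepsilon(a_+-a_-)$. By (D),
$-t_n^{-1}\log(p_\alpha/p_{\theta_0})\to\ell$ in probability. So
$-\psi_{\alpha,\theta_0}/t_n\to\chi$ boundedly and in probability. Consequently
\[
\IF/t_n\to\chi\ \text{ in }L_2(P_0),\qquad \sigma/t_n\to v,\qquad
\bar b^\pm/t_n\to a_\pm,\qquad B=t_n(a_+-a_-).
\]
Proposition \ref{pBE} with $\eta=\varepsilon/\sqrt n$ bounds the worst level by
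$\alpha_0+O(\log n/(t_n\sqrt n))$, which tends to $\alpha_0$.

For the power, use (\ref{low}) with the $Y_i$ drawn from $P_{\theta_n}$. For every $H$,
\[
\frac{\sigma S_n}{t_n}\ge\frac1{\sqrt n}\sum_i(1-J_i)\frac{\IF(Y_i)}{t_n}
+\frac{\bar b^-}{t_n}\,\frac1{\sqrt n}\sum_iJ_i .
\]
Replacing $\IF/t_n$ by $\chi$ causes an error $o_P(1)$ under $P_0$, hence under
$P_{\theta_n}$ by contiguity. By Le Cam's third lemma, the right side is asymptotically
normal with variance $v^2$ and mean $P_0\chi\ell+\varepsilon a_-=v^2+\varepsilon a_+$. The
critical value for $\sigma S_n/t_n$ tends to $vq_{1-\alpha_0}+\varepsilon a_+$. The lower
limit of the worst-case power is therefore at least $\Phi(v-q_{1-\alpha_0})$.

It remains to prove the upper bound for all tests. Let $h_0=(\ell-a_+)_+$ and
$h_1=(a_--\ell)_+$, and let $dH_j=\varepsilon^{-1}h_j\,dP_0$. Contaminate $P_0$ by $H_0$
and $P_{\theta_n}$ by $H_1$. The resulting densities are
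$r_{j,n}=\tilde p_{j,n}+h_jp_{\theta_0}/\sqrt n$, where
$\tilde p_{0,n}=(1-\varepsilon/\sqrt n)p_{\theta_0}$ and
$\tilde p_{1,n}=(1-\varepsilon/\sqrt n)p_{\theta_n}$. We claim that
\[
\sqrt n\big(\sqrt{r_{j,n}}-\sqrt{\tilde p_{j,n}}\big)
=\frac{h_jp_{\theta_0}}{\sqrt{r_{j,n}}+\sqrt{\tilde p_{j,n}}}
\longrightarrow\tfrac12h_j\sqrt{p_{\theta_0}}\quad\text{in }L_2(\lambda).
\]
Let $E_n=\{\tilde p_{j,n}<p_{\theta_0}/4\}$, so that $P_0(E_n)=O(1/n)$ by (D). Outside
$E_n$ the function is at most $h_j\sqrt{p_{\theta_0}}$, and dominated convergence applies.
On $E_n$ its square is at most $\sqrt n\,h_jp_{\theta_0}$, whose integral over $E_n$ is at
most $(nP_0(E_n))^{1/2}(P_0h_j^21_{E_n})^{1/2}\to0$. This proves the claim.

By (D) and (\ref{dec}), it follows that
$\sqrt n(\sqrt{r_{j,n}}-\sqrt{p_{\theta_0}})\to\frac12s_j\sqrt{p_{\theta_0}}$ in
$L_2(\lambda)$, with $s_0=h_0-\varepsilon$ and $s_1=\ell+h_1-\varepsilon=s_0+\chi$. Hence,
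under $P_0$ (\cite{VW}, Lemma 3.10.11),
\[
\sum_i\log\frac{r_{j,n}}{p_{\theta_0}}(X_i)=\frac1{\sqrt n}\sum_is_j(X_i)-\frac12P_0s_j^2+o_P(1).
\]
By Le Cam's third lemma, the log-likelihood ratio of $\mathbb P_{n,\Delta,H_1}$ to
$\mathbb P_{n,0,H_0}$ is asymptotically $\mathcal N(v^2/2,v^2)$ under the first law and
$\mathcal N(-v^2/2,v^2)$ under the second. By the Neyman--Pearson lemma, tests of
asymptotic level at most $\alpha_0$ have asymptotic power at most
$\Phi(v-q_{1-\alpha_0})$ for this pair. \fin

\end{document}
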